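# Almost plane waves of arbitrary amplitude for the periodic Gross–Pitaevskii equation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpeshina, Kim and Shterenberg constructed solutions of $-\Delta u+Vu+\sigma|u|^2u=\lambda u$ close to $Ae^{ik\cdot x}$ for most large $k\in\mathbb R^3$. They assumed that $V$ is a trigonometric polynomial and that $|\sigma||A|^2<|k|^{-1-6\delta}$. We remove the restrictions on the amplitude and on the dimension. For every sufficiently smooth periodic $V$ on $\mathbb R^d$, there is one set of momenta, of asymptotically full measure, on which such solutions exist for all $\sigma$ and all $A$. The relative error is $O(|k|^{-1+3\delta})$, except in a window where $\sigma|A|^2$ is roughly of order $|k|^2$. There it is $O(|k|^{-1/2+2\delta})$, and the exponent $1/2$ is optimal in $C^1$.

## 1. Introduction

Let $\Gamma\subset\mathbb R^d$, $d\ge1$, be a lattice. Let $V$ be real and $\Gamma$-periodic with mean zero, and let $\sigma\in\mathbb R$. We study solutions of
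$$-\Delta u+Vu+\sigma|u|^2u=\lambda u,\qquad \lambda\in\mathbb R,\tag{1}$$
of the form
$$u=Ae^{ik\cdot x}(1+w),\qquad A\in\mathbb C\setminus\{0\},\quad w\text{ periodic and small}.\tag{2}$$

The letter $q$ always denotes a point of the dual lattice $\{q:q\cdot\Gamma\subset2\pi\mathbb Z\}$. For periodic $f$, let $\langle f\rangle$ be its mean and $\hat f(q)=\langle fe^{-iq\cdot x}\rangle$. Put
$$\|f\|_t=\sum_q(1+|q|)^t|\hat f(q)|,\qquad \kappa=|k|,\qquad g=\sigma|A|^2,\qquad K=(\kappa^2+|g|)^{1/2}.$$

### Previous results

To my knowledge, the best results on this problem are those of Karpeshina, Kim and Shterenberg. They are stated for trigonometric polynomials $V$ and for $k$ in a set of asymptotically full measure.

* For $d=3$ and $0<\delta<1/200$, the main theorem of [1] assumes $|g|<\kappa^{-1-6\delta}$. It gives a solution (2) with $\|w\|_0\le\kappa^{-1+8\delta}$ and $\lambda=\kappa^2+g+O(\kappa^{-2+80\delta})$.
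* For $d=2$, the analogous result [2] assumes $|g|<\kappa^{-3\delta}$. The authors remark that it extends to sufficiently smooth $V$.

Neither result allows a fixed $g\neq0$ as $\kappa\to\infty$.

Karpeshina and Kim [3] allow growing amplitudes for $(-\Delta)^l$ with $2l>d\ge2$, which excludes (1). Duaibes and Karpeshina [4] construct resonant two-wave solutions of (1) for $d=2$, with small potential and small amplitude. Dohnal and Uecker [5] prove bifurcation of small-amplitude nonlinear Bloch waves in any dimension. The linear case $\sigma=0$ is known in every dimension; see [6, 7, 8].

### New results

Fix $0<\delta<1/(10d)$, $s\ge1$ and $M\ge d+3$. Set
$$\beta=\frac{\delta}{2d+4},\qquad a=2M+d+1,\qquad b=a+s+2+\frac d2,\qquad S=s+\frac{2b+3}{\beta}.$$
We assume $\|V\|_S<\infty$. This holds for every $V\in C^\infty$; the value of $S$ is not optimized. The constants $C$ and the large constant $\kappa_0$ depend only on $\Gamma,\delta,s,M$ and $\|V\|_S$. In particular, they do not depend on $k$, $\sigma$ or $A$.

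A *wave with data $(k,A)$ and error $\varepsilon$* is a classical solution of (1) of the form (2) such that
$$\|w\|_s\le\varepsilon,\qquad \big|\lambda-|k|^2-\sigma\langle|u|^2\rangle\big|\le\varepsilon^2 .$$
It is *normalized* if $\langle|u|^2\rangle=|A|^2$. We call $(k,g)$ *transonic* if $\kappa^{2-3\delta}<g<3\kappa^2$.

Define the closed set
$$\mathcal G_0=\{k:\ \kappa\ge\kappa_0,\ \ |k\cdot q|\ge\kappa^{1-\delta}|q|^{-d}\text{ whenever }0<|q|<\kappa\}.$$
On every sphere of radius $\kappa\ge\kappa_0$, the proportion of points outside $\mathcal G_0$ is at most
$$C\sum_{q\ne0}\kappa^{-\delta}|q|^{-d-1}\le C\kappa^{-\delta}.\tag{3}$$

**Theorem 1 (all amplitudes).** There is a closed set $\mathcal G\subset\mathcal G_0$, independent of $\sigma$ and $A$, with $\operatorname{meas}(\{|k|\le R\}\setminus\mathcal G)\le CR^{d-\delta}$, such that the following holds for every $k\in\mathcal G$, every $\sigma\in\mathbb R$ and every $A\ne0$.

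(a) If $(k,g)$ is not transonic, there is a wave with data $(k,A)$ and error $CK^{-1+3\delta}$. It satisfies
$$\lambda=\kappa^2+g+O(K^{-2+6\delta}),\qquad \big|\langle|u|^2\rangle-|A|^2\big|\le K^{-M}|A|^2 .$$

(b) If $(k,g)$ is transonic, there is a wave with data $(k,A)$ and error $C\kappa^{-1/2+2\delta}$. It satisfies $\lambda=\kappa^2+g+O(\kappa^{3/2})$.

When $|g|\ge\kappa^{-M}$, these conclusions hold for every $k$ in the explicit set $\mathcal G_0$.

Since $K\ge\kappa$, part (a) gives the estimates quoted from [1] in every dimension and for all $g\in(-\infty,\kappa^{2-3\delta}]\cup[3\kappa^2,\infty)$. Part (b) covers the remaining values of $g$.

For strong nonlinearity, no momenta need to be excluded.

**Theorem 2 (all momenta).** Let $k\in\mathbb R^d$ be arbitrary. If $K\ge\kappa_0$ and $|g|\ge K^{1+2\delta}$, there is a wave with data $(k,A)$ and error $CK^{(1+\delta)/2}|g|^{-1/2}$. It satisfies $|\sigma\langle|u|^2\rangle-g|\le2(K|g|)^{1/2}$.

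The waves of Theorem 1, like those of [1], need not be exactly normalized. The next theorem prescribes the mean density or the energy exactly.

**Theorem 3.**

(a) Let $R\ge\kappa_0$ and $g\ge-R^{1/(d+2)}$. For all $k$ in the shell $R\le|k|\le2R$, outside a $g$-dependent set of measure at most $CR^{d-\delta}$, there is a normalized wave with data $(k,A)$ and error $CK^{-1+3\delta}$.

(b) Let $k\in\mathcal G_0$ and $|g|\ge\kappa^{-M}$, with $(k,g)$ not transonic. There is a positive multiple $k'$ of $k$ with $|k'-k|\le C\kappa^{-3+6\delta}$, and a wave with data $(k',A)$ and error $CK^{-1+3\delta}$, for which $\lambda=\kappa^2+g$ exactly.

Thus, for fixed $g\neq0$ and every large $\lambda$, almost plane waves of energy $\lambda$ exist in all directions outside a set of measure $O(\lambda^{-\delta/2})$.

**Theorem 4 (sharpness).** Suppose $\hat V(q)\ne0$. There is $c=c(V,q)>0$ with the following property. Let $\kappa\ge1$, $|k\cdot q|\ge\kappa|q|/2$ and $g=2(k\cdot q)^2/|q|^2$. Then every classical solution (2) of (1) satisfies $\|w\|_{C^1}\ge c\kappa^{-1/2}$. If also $\langle|u|^2\rangle=|A|^2$, then $\|w\|_{C^1}\ge c$.

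The cone in Theorem 4 contains arbitrarily large points of any set of asymptotically full measure. So for every $V\ne0$, the exponent $1/2$ in Theorem 1(b) cannot be increased, and Theorem 1 becomes false if exact normalization is required.

Two features of [1] are not reproduced here. We do not construct convergent perturbation series or estimate derivatives in $k$. Also, for $|g|<\kappa^{-M}$ we estimate the exceptional momenta in volume, not on each sphere.

### Method

We use Madelung's density and phase variables [9] and eliminate the phase by solving the standard cell problem of periodic homogenization. In the resulting scalar equation, $g$ is a spectral parameter.

We first solve for the low frequencies. The linearization at this approximate solution has only $O(K^d)$ eigenvalues that can be small, and they move monotonically with the parameters. A tiny change of $g$, or of $|k|$, therefore gives a polynomial bound on its inverse. Since $V$ is smooth, this suffices for a contraction argument. Eigenvalue variation is a familiar tool in small-divisor problems; see, for example, Berti and Bolle [10]. The proofs use no results from [1]–[10].

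## 2. An equation for the density

Separating real and imaginary parts shows that $u=A're^{i\phi}$, with $A'\neq0$ and $r>0$, solves (1) if and only if
$$\operatorname{div}(r^2\nabla\phi)=0,\qquad -\frac{\Delta r}{r}+|\nabla\phi|^2+V+\sigma|A'|^2r^2=\lambda.\tag{4}$$
We will use the identity $\Delta r/r=\Delta\log r+|\nabla\log r|^2$.

Let $X^t$, $t\ge0$, be the space of real periodic functions with mean zero and $\|f\|_t<\infty$. Put $\Pi f=f-\langle f\rangle$. The norms $\|\cdot\|_t$ are submultiplicative. They dominate the supremum norm and $\|f\|_{L^2}=\langle|f|^2\rangle^{1/2}$. The embedding $X^{t'}\subset X^t$ is compact for $t'>t$. For vector fields we use the Euclidean length of the Fourier coefficients.

Let $\mathcal P$ be the orthogonal projection onto gradients of periodic functions. It is the Fourier multiplier $qq^{\mathsf T}/|q|^2$, set to zero at $q=0$. Its norm is at most one for $L^2$ and for each $\|\cdot\|_t$.

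Fix a unit vector $\nu$; all estimates will be uniform in $\nu$. For $n\in X^{t+2}$ with $\|n\|_{t+2}\le1/2$, put
$$\rho=1+n,\qquad r=\sqrt\rho,\qquad E=(1+\mathcal Pn)^{-1}\nu,\qquad T=(1+\mathcal Pn)^{-1}\mathcal P=\sum_{j\ge0}(-\mathcal Pn)^j\mathcal P.$$
Here $n$ acts by multiplication. The series shows that $T$ is symmetric on $L^2$.

We have $E-\nu=-\mathcal P(nE)$. Hence $E=\nu+\nabla\chi$, where $\chi$ is real, periodic and of mean zero, and $\|\chi\|_{t+1}\le C\|n\|_t$. Also $\mathcal P(\rho E)=0$, that is,
$$\operatorname{div}(\rho E)=0.\tag{5}$$

For $p=(\tau,\gamma)\in\mathbb R^2$, define
$$Q(n)=-\Pi\frac{\Delta r}{r},\qquad H(n)=\Pi|E|^2,\qquad F_p(n)=Q(n)+\tau H(n)+\gamma n+V,$$
$$\mathcal E(\tau,n)=\tau\langle|\nabla\chi|^2\rangle-\langle|\nabla\log r|^2\rangle .$$

**Lemma 5.** Let $\tau\ge0$, $F_p(n)=0$ and $\varepsilon_1:=(1+\sqrt\tau)\|n\|_{s+2}\le1/2$. Suppose $|\gamma-g|\le\varepsilon_2|g|$ with $0\le\varepsilon_2\le1/2$. Then there is a wave with data $(\sqrt\tau\,\nu,A)$ and error $C(\varepsilon_1+\varepsilon_2)$ such that
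$$\sigma\langle|u|^2\rangle=\gamma,\qquad \big|\langle|u|^2\rangle-|A|^2\big|\le\varepsilon_2|A|^2,\qquad \lambda=\tau+\gamma+\mathcal E(\tau,n).$$

*Proof.* Put $A'=A\sqrt{\gamma/g}$ if $g\ne0$, and $A'=A$ if $g=0$. In both cases $\sigma|A'|^2=\gamma$. Take $\phi=\sqrt\tau(\nu\cdot x+\chi)$ and $u=A're^{i\phi}$, so that $\langle|u|^2\rangle=|A'|^2$.

The first equation in (4) follows from (5). The left side of the second has mean-zero part $F_p(n)=0$ and mean $\tau+\gamma+\mathcal E(\tau,n)$. Finally $|\mathcal E|\le C\varepsilon_1^2$, and submultiplicativity gives
$$\|(A'/A)re^{i\sqrt\tau\chi}-1\|_s\le C(\varepsilon_1+\varepsilon_2).\qquad∎$$

The maps $Q$ and $H$ are given by convergent power series in $n$. In the direction $h$, the derivative of $\log r$ is $h/(2\rho)$ and that of $E$ is $-T(hE)$. Hence
$$Q'(n)h=-\tfrac12\Pi\big[\rho^{-1}\operatorname{div}(\rho\nabla(h/\rho))\big],\qquad H'(n)h=-2\Pi\big[E\cdot T(hE)\big].\tag{6}$$
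Both operators are symmetric on mean-zero functions. The operator $F_p'(0)$ is the Fourier multiplier
$$m_p(q)=\gamma+\tfrac12|q|^2-2\tau c_q,\qquad c_q=(\nu\cdot q)^2/|q|^2\in[0,1].$$

**Lemma 6.** Let $0\le t\le S$ and $\|n\|_{t+2},\|\tilde n\|_{t+2}\le1/2$. Then
$$\|(Q'(n)-Q'(\tilde n))h\|_t\le C\|n-\tilde n\|_{t+2}\|h\|_{t+2},$$
$$\|(H'(n)-H'(\tilde n))h\|_t\le C\|n-\tilde n\|_t\|h\|_t.$$
Moreover, $Q'(n)-Q'(\tilde n)$ has norm at most $C\|n-\tilde n\|_2$, both as an operator $W^{2,2}\to L^2$ and as a quadratic form on $W^{1,2}$. The same bound holds for $H'(n)-H'(\tilde n)$ as an operator on $L^2$.

*Proof.* By their Neumann series, $\rho^{-1}$ and $E$ are bounded Lipschitz functions of $n$ in each norm $\|\cdot\|_{t'}$ with $t'\le t+2$. The same holds for $T$ in the corresponding operator norms, and in the $L^2$ operator norm with respect to $\|n\|_0$. Insert these bounds in (6). For the quadratic form, use $\langle hQ'(n)h\rangle=\frac12\langle\rho|\nabla(h/\rho)|^2\rangle$. ∎

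## 3. Solving the equation under a low-frequency gap

In this section we fix $k=\kappa\nu$ and $g$, with $K$ sufficiently large. Put $N=K^\beta$ and $p_0=(\kappa^2,g)$. We assume
$$|m_{p_0}(q)|\ge D\quad\text{for }0<|q|\le N,\qquad\text{where }K^{1+\delta/4}\le D\le K^2.\tag{G}$$
In particular, $K/D$ is as small as we wish.

We use the maximum norm on $\mathbb R^2$ and put $U=\{p:|p-p_0|\le1\}$. Note that $|m_p(q)-m_{p'}(q)|\le3|p-p'|$. For $p\in U$ we have $|\tau|+|\gamma|\le2K^2$, and $|m_p(q)|\ge D/2$ for $0<|q|\le N$.

**Lemma 7 (approximate solution).** There are $n_p\in X^S$, $p\in U$, such that
$$\|n_p\|_S\le CD^{-1},\qquad \|n_p-n_{p'}\|_S\le CD^{-2}|p-p'|,\qquad \|F_p(n_p)\|_s\le CK^{-2b-3}.$$

*Proof.* Write $F_p(n)=m_pn+Z_p(n)+V$, where
$$Z_p(n)=Q(n)-Q'(0)n+\tau\big(H(n)-H'(0)n\big).$$
Let $P_N$ be the projection onto the frequencies $0<|q|\le N$, and let
$$Y=\{n\in P_NX^S:\|n\|_S\le4\|V\|_S/D\}.$$
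On the range of $P_N$ we have $\|n\|_{S+2}\le(1+N)^2\|n\|_S\le K\|n\|_S$. So Lemma 6 applies on $Y$ with $t=S$ and gives
$$\|Z_p(n)-Z_p(\tilde n)\|_S\le CK^2D^{-1}\|n-\tilde n\|_S .$$
In particular, $\|V+Z_p(n)\|_S\le C$ on $Y$.

The map $\Phi_p(n)=-m_p^{-1}P_N(V+Z_p(n))$ has Lipschitz constant at most $CK^2D^{-2}\le1/2$ on $Y$. Also $\|\Phi_p(0)\|_S\le2\|V\|_S/D$. It therefore has a unique fixed point $n_p\in Y$.

For $0<|q|\le N$ and $n\in Y$, both $|m_p(q)^{-1}-m_{p'}(q)^{-1}|$ and $\|Z_p(n)-Z_{p'}(n)\|_S$ are at most $CD^{-2}|p-p'|$. Hence the same bound holds for $\|\Phi_p(n)-\Phi_{p'}(n)\|_S$, and so for $\|n_p-n_{p'}\|_S$.

Finally, $F_p(n_p)=(1-P_N)(V+Z_p(n_p))$. Its $\|\cdot\|_s$ norm is at most $CN^{s-S}=CK^{-2b-3}$. ∎

### The linearized operator

Put $L_p=F_p'(n_p)$, $\Theta_p=L_p-m_p$ and $J=K^2-\Delta$. By Lemma 6 and the Kato–Rellich theorem, $L_p$ is self-adjoint on mean-zero $L^2$, with domain the mean-zero functions in $W^{2,2}$. It is bounded below and has compact resolvent. Let $\mu_1(p)\le\mu_2(p)\le\cdots$ be its eigenvalues, and put
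$$\omega(p)=\min\big(1,\ \min_j|\mu_j(p)|\big).$$

Operator inequalities below are inequalities of quadratic forms on this common domain. Since
$$\Theta_p=Q'(n_p)-Q'(0)+\tau\big(H'(n_p)-H'(0)\big),$$
Lemmas 6 and 7 give
$$\pm\Theta_p\le CD^{-1}J,\qquad \pm(\Theta_{p'}-\Theta_p)\le CD^{-2}|p-p'|\,J.\tag{7}$$
In the second bound, the change of the factor $\tau$ contributes $CD^{-1}|p-p'|$. This is covered because $D^{-1}\le K^2D^{-2}$.

It follows that
$$L_p\ge-\tfrac14\Delta-CK^2.\tag{8}$$
Thus $J\le4L_p+CK^2$. By (7), there is $\xi=CD^{-2}\le1/10$ such that $\xi L_p+\frac14\ge0$ and
$$\pm(\Theta_{p'}-\Theta_p)\le|p-p'|\big(\xi L_p+\tfrac14\big).\tag{9}$$

**Lemma 8.** We have $\mu_j(p)\ge1$ for all $j>CK^d$ and all $p\in U$. Also $|\omega(p)-\omega(p')|\le5|p-p'|$.

*Proof.* The first claim follows from (8), the min–max principle and counting lattice points. By (9),
$$\pm(L_{p'}-L_p)\le|p-p'|(\xi L_p+4).$$
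Min–max gives $|\mu_j(p')-\mu_j(p)|\le|p-p'|(\xi|\mu_j(p)|+4)$. If $\omega(p)<1$, choose $j$ with $|\mu_j(p)|=\omega(p)$ to get $\omega(p')\le\omega(p)+5|p-p'|$. This inequality is trivial if $\omega(p)=1$. Now interchange $p$ and $p'$. ∎

From now on, $\eta=K^{-a}$.

**Lemma 9 (exact solution).** On $\{p\in U:\omega(p)\ge\eta\}$ there is a continuous map $p\mapsto n_p^*\in X^{s+2}$ such that
$$F_p(n_p^*)=0,\qquad \|n_p^*-n_p\|_{s+2}\le CK^{-b-3},\qquad \|n_p^*\|_{s+2}\le CD^{-1}.$$

*Proof.* The operator $Q'(n_p):X^{s+2}\to X^s$ is an $O(D^{-1})$ perturbation of the isomorphism $-\Delta/2$. The operator $\tau H'(n_p)+\gamma$ has norm at most $CK^2$ on $X^s$. Hence $L_p:X^{s+2}\to X^s$ is Fredholm of index zero, and
$$\|h\|_{s+2}\le C\|L_ph\|_s+CK^2\|h\|_s .$$
Split the Fourier series at $|q|=C_1K$ and apply Cauchy–Schwarz to the low frequencies. This gives
$$\|h\|_s\le(C_1K)^{-2}\|h\|_{s+2}+C(C_1K)^{s+d/2}\|h\|_{L^2}.$$
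Since $\omega(p)\ge\eta$, we also have $\|h\|_{L^2}\le K^a\|L_ph\|_s$. Taking $C_1$ to be a large constant, we obtain $\|h\|_{s+2}\le CK^b\|L_ph\|_s$. So $L_p$ is invertible, with $\|L_p^{-1}\|_{X^s\to X^{s+2}}\le CK^b$.

Consider $\Psi_p(h)=h-L_p^{-1}F_p(n_p+h)$. By Lemma 7, $\|\Psi_p(0)\|_{s+2}\le C_2K^{-b-3}$. On the ball $\|h\|_{s+2}\le2C_2K^{-b-3}$, Lemma 6 gives
$$\|\Psi_p'(h)\|\le CK^b\cdot K^2\cdot K^{-b-3}\le\tfrac12.$$
So $\Psi_p$ has a unique fixed point $h_p$ in this ball. Put $n_p^*=n_p+h_p$. The contraction is uniform and depends continuously on $p$, so $n_p^*$ is continuous. The last bound follows from $D\le K^2$. ∎

The next two lemmas show that $\omega$ is rarely small.

**Lemma 10 (varying the amplitude).** Let $p(\gamma)=(\tau(\gamma),\gamma)$ be a curve in $U$, defined on an interval, with $\tau$ non-increasing and 2-Lipschitz. Then
$$\operatorname{meas}\{\gamma:\omega(p(\gamma))<2\eta\}<K^{-2M}.$$

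*Proof.* Let $p=p(\gamma)$ and $p'=p(\gamma+y)$, with $0<y\le2$. Then $m_{p'}-m_p\ge y$ and $|p-p'|\le2y$. By (9),
$$L_{p'}\ge(1-2y\xi)L_p+y/2.$$
Hence $\mu_j(p')\ge(1-2y\xi)\mu_j(p)+y/2$ for every $j$. If both $|\mu_j(p)|$ and $|\mu_j(p')|$ are less than $2\eta$, then $y<8\eta$.

So each set $\{\gamma:|\mu_j(p(\gamma))|<2\eta\}$ has diameter at most $8\eta$. By Lemma 8, at most $CK^d$ of these sets are nonempty. Their union has measure at most $CK^d\eta=CK^{-2M-1}$. ∎

**Lemma 11 (varying $|k|$).** Suppose in addition that $k\in\mathcal G_0$, $g\ge-\kappa^{1/(d+2)}$ and $D=K^{2-3\delta}/8$. Then, for $0<\zeta\le1$,
$$\operatorname{meas}\{\tau\in[\kappa^2-1,\kappa^2+1]:\omega(\tau,g)<\zeta\}\le CK^{d+2}\zeta .$$

*Proof.* Let $p=(\tau,g)$ and $p'=(\tau-y,g)$ lie in $U$, with $y>0$. Put $\alpha=y/(2\tau)\in(0,1)$. Direct calculation gives
$$m_{p'}(q)-(1-\alpha)m_p(q)=\alpha\big(g+\tfrac12|q|^2+2\tau c_q\big).$$
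By (7), and since $K^4D^{-2}=64K^{6\delta}$,
$$\Theta_{p'}-(1-\alpha)\Theta_p\ge-C(yD^{-2}+\alpha D^{-1})J\ge-C\alpha K^2D^{-2}J\ge-\alpha\big(-\tfrac14\Delta+CK^{6\delta}\big).$$
So $L_{p'}-(1-\alpha)L_p$ is bounded below by $\alpha$ times the multiplier
$$g+\tfrac14|q|^2+\kappa^2c_q-CK^{6\delta}.\tag{10}$$

Let $z=\kappa^{(2-2\delta)/(d+2)}$. If $0<|q|^2\le z$, the definition of $\mathcal G_0$ gives $\kappa^2c_q\ge\kappa^{2-2\delta}|q|^{-2d-2}\ge z$. Hence $\frac14|q|^2+\kappa^2c_q\ge z/4$ for all $q\ne0$.

Also $K^{6\delta}\le\kappa^{6\delta}+|g|^{3\delta}$, and $g-C|g|^{3\delta}\ge-2\kappa^{1/(d+2)}$ for large $\kappa$. Therefore (10) is at least
$$z/4-2\kappa^{1/(d+2)}-C\kappa^{6\delta}\ge1,$$
where we used $\delta<1/(10d)$.

We conclude that $\mu_j(p')\ge(1-\alpha)\mu_j(p)+\alpha$. If both eigenvalues have modulus less than $\zeta$, then $\alpha<2\zeta$, so $y\le CK^2\zeta$. Sum over the $CK^d$ relevant indices, as in Lemma 10. ∎

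## 4. Proofs of Theorems 1–3

**Lemma 12.** If $k\in\mathcal G_0$ and $(k,g)$ is not transonic, then (G) holds with $D=K^{2-3\delta}/8$.

*Proof.* Let $0<|q|\le N$. If $|g|\ge3\kappa^2$, then $|g|-2\kappa^2\ge|g|/3\ge K^2/4$. Hence $|m_{p_0}(q)|\ge K^2/4-N^2/2\ge D$.

Otherwise $-3\kappa^2<g\le\kappa^{2-3\delta}$. Then $K\le2\kappa$, and $N^{2d+2}\le\kappa^\delta$ by the choice of $\beta$. Thus $\kappa^2c_q\ge\kappa^{2-2\delta}N^{-2d-2}\ge\kappa^{2-3\delta}$, and
$$m_{p_0}(q)\le-\kappa^{2-3\delta}+N^2/2\le-\tfrac12\kappa^{2-3\delta}\le-D.\qquad∎$$

### Theorem 1(a) when $|g|\ge\kappa^{-M}$

Let $k\in\mathcal G_0$. Apply Lemma 12, and then Lemma 10 with $\tau\equiv\kappa^2$. We obtain $\gamma$ with
$$|\gamma-g|\le K^{-2M}\le K^{-M}|g|,\qquad \omega(\kappa^2,\gamma)\ge2\eta.$$
Lemma 9 gives a zero of $F_{(\kappa^2,\gamma)}$. Apply Lemma 5 with $\varepsilon_1\le CK/D\le CK^{-1+3\delta}$ and $\varepsilon_2=K^{-M}$. The resulting wave has the required error and mean density, and
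$$\lambda-\kappa^2-g=\gamma-g+\mathcal E=O(K^{-2+6\delta}).$$

### Theorem 2 and Theorem 1(b)

Write $k=\kappa\nu$, with $\nu$ arbitrary if $k=0$. Put
$$\ell=(K|g|)^{1/2},\qquad D=\tfrac12\ell K^{-\delta/2}.$$
The hypothesis $|g|\ge K^{1+2\delta}$ gives $\ell\le K^{-\delta}|g|$ and $\frac12K^{1+\delta/2}\le D\le K^{3/2}$.

Since $\beta d<\delta/2$, there are at most $K^{\delta/2}$ points $q$ with $0<|q|\le(2K)^\beta$. For each of them, the inequality $|m_{(\kappa^2,g_1)}(q)|<D$ defines an interval of values $g_1$ of length $2D$. These intervals have total length at most $\ell$, so some $g_1\in[g-\ell,g+\ell]$ avoids all of them.

The number $K_1=(\kappa^2+|g_1|)^{1/2}$ lies in $[K/2,2K]$. Hence (G) holds for $(k,g_1)$ with this $D$. Lemmas 10 and 9, applied at $(k,g_1)$, give $\gamma$ with $|\gamma-g_1|\le1$ and a zero $n$ of $F_{(\kappa^2,\gamma)}$ with $\|n\|_{s+2}\le C/D$.

We have $|\gamma-g|\le2\ell$. Lemma 5 therefore gives a wave with $\sigma\langle|u|^2\rangle=\gamma$ and error
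$$C\big(K/D+\ell/|g|\big)\le CK^{(1+\delta)/2}|g|^{-1/2}.$$
This proves Theorem 2.

If $(k,g)$ is transonic and $\kappa\ge\kappa_0$, then $\kappa\le K\le2\kappa$ and $g>\kappa^{2-3\delta}\ge K^{1+2\delta}$. The error above is at most $C\kappa^{-1/2+2\delta}$, and $\ell\le C\kappa^{3/2}$. This proves Theorem 1(b).

### Theorem 3(a) and the rest of Theorem 1

Fix $g$. Let $\mathcal G(g)$ be the set of $k\in\mathcal G_0$ with the following property: for every $\gamma$ with $|\gamma-g|\le K^{-M}$, the map $F_{(\kappa^2,\gamma)}$, formed with $\nu=k/\kappa$, has a zero satisfying
$$\|n\|_{s+2}\le C_*K^{-2+3\delta}.\tag{11}$$
Here $C_*$ is a sufficiently large multiple of the constant in Lemma 9, and $\kappa_0$ is chosen afterwards.

The set $\mathcal G(g)$ is closed. To see this, write $\gamma=g+yK^{-M}$ with $y\in[-1,1]$ fixed. Along a convergent sequence of momenta, the corresponding zeros have a subsequence converging in $X^2$. The limit is a zero by continuity, and it satisfies (11) by Fatou's lemma.

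We claim that, for $R\ge\kappa_0$ and $g\ge-R^{1/(d+2)}$,
$$\operatorname{meas}\big(\{R\le|k|\le2R\}\setminus\mathcal G(g)\big)\le CR^{d-\delta}.\tag{12}$$

*Step 1: the low-frequency gap.* Let $\Omega$ be the Borel set of $k\in\mathcal G_0$ in this shell for which (G) holds with $D=K^{2-3\delta}/8$. By (3), the part of the shell outside $\mathcal G_0$ has measure $O(R^{d-\delta})$.

If $k\in\mathcal G_0\setminus\Omega$ lies in the shell, then $(k,g)$ is transonic by Lemma 12, so $K\le4R$. For one of the $O(R^{\delta/2})$ points $q$ with $0<|q|\le(4R)^\beta$, we then have
$$\big|g+\tfrac12|q|^2-2(k\cdot q)^2/|q|^2\big|<(4R)^{2-3\delta}.$$
This confines $k\cdot q/|q|$ to a set of length $O(R^{1-3\delta/2})$. Hence the part of the shell outside $\Omega$ has measure $O(R^{d-\delta})$.

*Step 2: the remaining resonances.* Fix $\nu$, and divide $[R^2,4R^2]$ into $O(R^2)$ intervals $I$ of length at most one. Discard those containing no $\tau$ with $\sqrt\tau\nu\in\Omega$. In each remaining interval choose one such point, and use $k=\sqrt\tau\nu$ as the base point in Section 3. Let $K$ be its value at this base point.

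By Lemma 11, we have $\omega(\tau,g)\ge11K^{-M}$ for all $\tau\in I$ outside a set of measure at most $CK^{d+2-M}\le C/R$. Take such a $\tau$, and let
$$|\gamma-g|\le(\tau+|g|)^{-M/2}\le2K^{-M}.$$
Lemma 8 gives $\omega(\tau,\gamma)\ge K^{-M}\ge\eta$. By Lemma 9, if $\sqrt\tau\nu\in\Omega$ then $\sqrt\tau\nu\in\mathcal G(g)$.

So on each ray, $\Omega\setminus\mathcal G(g)$ has $\tau$-measure $O(R)$. Integrating with the volume element $\frac12\tau^{d/2-1}d\tau\,d\nu$ gives $\operatorname{meas}(\Omega\setminus\mathcal G(g))\le CR^{d-1}$. This proves (12).

*Conclusion.* For $k\in\mathcal G(g)$, apply Lemma 5 with $\gamma=g$ and $\varepsilon_2=0$. This gives a normalized wave with error $CK^{-1+3\delta}$ and proves Theorem 3(a).

Now put $\mathcal G=\mathcal G(0)$. Summing (12) over dyadic shells gives the measure bound in Theorem 1. If $k\in\mathcal G$ and $|\sigma||A|^2<\kappa^{-M}$, the definition of $\mathcal G(0)$ supplies a zero with $\gamma=\sigma|A|^2$. Lemma 5 with $\varepsilon_2=0$ gives a normalized wave satisfying Theorem 1(a). All other amplitudes were treated above, for every $k\in\mathcal G_0$. This completes the proof of Theorem 1. ∎

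### Theorem 3(b)

Take $D=K^{2-3\delta}/8$, as in Lemma 12. For $|\tau|,|\tilde\tau|\le2K^2$ and $\|n\|_2,\|\tilde n\|_2\le C/D$, the definition of $\mathcal E$ gives
$$|\mathcal E(\tau,n)|\le CK^2D^{-2},\qquad |\mathcal E(\tau,n)-\mathcal E(\tilde\tau,\tilde n)|\le CD^{-2}|\tau-\tilde\tau|+CK^2D^{-1}\|n-\tilde n\|_2.\tag{13}$$
By Lemma 7, the function $\mathcal E_0(p)=\mathcal E(\tau,n_p)$ therefore has modulus and Lipschitz constant at most $1/4$ on $U$.

For $|\gamma-g|\le1/2$, the contraction principle shows that
$$\tau+\gamma+\mathcal E_0(\tau,\gamma)=\kappa^2+g\tag{14}$$
has a unique solution $\tau(\gamma)\in[\kappa^2-1,\kappa^2+1]$. It satisfies $|\tau(\gamma)-\kappa^2|\le3/4$.

If $y>0$ and $x=\tau(\gamma)-\tau(\gamma+y)$, then $|x-y|\le\frac14\max(|x|,y)$. This forces $0\le x\le2y$. So Lemma 10 applies, and gives $\gamma$ with $|\gamma-g|\le K^{-2M}$ and $\omega(\tau(\gamma),\gamma)\ge2\eta$.

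Fix this $\gamma$. By Lemmas 8 and 9, the exact solution $n^*_{(\tau,\gamma)}$ exists and is continuous for $|\tau-\tau(\gamma)|\le\eta/5$. By (13), its energy
$$\lambda(\tau)=\tau+\gamma+\mathcal E(\tau,n^*_{(\tau,\gamma)})$$
differs from the left side of (14) by at most $CK^{-b-2}<\eta/10$.

At the right endpoint of this $\tau$-interval, the left side of (14) exceeds $\kappa^2+g$ by at least $3\eta/20$. At the left endpoint, it falls short by at least $3\eta/20$. The intermediate value theorem gives $\tau$ with $\lambda(\tau)=\kappa^2+g$. For this $\tau$,
$$|\tau-\kappa^2|\le K^{-2M}+CK^2D^{-2}\le CK^{-2+6\delta}.$$
Hence $k'=\sqrt\tau\,\nu$ satisfies $|k'-k|\le C\kappa^{-3+6\delta}$. Lemma 5 with $\varepsilon_2=K^{-M}$ finishes the proof. ∎

## 5. Proof of Theorem 4

In this section constants depend only on $V$ and $q$. We may assume $\varepsilon:=\|w\|_{C^1}\le1/2$. Write $1+w=re^{i\theta}$ with $r$ and $\theta$ periodic. Put $\bar\rho=\langle r^2\rangle\ge1/4$ and $n=r^2-\bar\rho$. Then
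$$\|\log r\|_{C^1}+\|\theta\|_{C^1}+|\bar\rho-1|\le C\varepsilon.$$
Equations (4), with $A'=A$ and $\phi=k\cdot x+\theta$, become
$$k\cdot\nabla n+\bar\rho\,\Delta\theta+\operatorname{div}(n\nabla\theta)=0,\tag{15}$$
$$-\Delta\log r-|\nabla\log r|^2+2k\cdot\nabla\theta+|\nabla\theta|^2+V+gn=\text{const}.\tag{16}$$

Multiply (16) by $n$ and take the mean. The first term contributes $\langle\nabla n\cdot\nabla\log r\rangle=2\langle|\nabla r|^2\rangle\ge0$. Since $\kappa^2/2\le g\le2\kappa^2$, we obtain
$$\|n\|_{L^2}\le C\kappa^{-2}(1+\kappa\varepsilon).\tag{17}$$

The $q$-th Fourier coefficients of (15) and (16) give
$$\bar\rho|q|^2\hat\theta(q)=i(k\cdot q)\hat n(q)+O(\varepsilon\|n\|_{L^2}),$$
$$2i(k\cdot q)\hat\theta(q)+g\hat n(q)+\hat V(q)=O(\varepsilon).$$
Eliminate $\hat\theta(q)$ and use $g=2(k\cdot q)^2/|q|^2$:
$$\hat V(q)=g(\bar\rho^{-1}-1)\hat n(q)+O\big(\varepsilon+\kappa\varepsilon\|n\|_{L^2}\big).$$
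By (17),
$$|\hat V(q)|\le C\varepsilon+C|\bar\rho-1|(1+\kappa\varepsilon).$$

In general $|\bar\rho-1|\le C\varepsilon$. Hence $|\hat V(q)|\le C(\varepsilon+\kappa\varepsilon^2)$, and so $\varepsilon\ge c\kappa^{-1/2}$. If $\langle|u|^2\rangle=|A|^2$, then $\bar\rho=1$, and so $\varepsilon\ge c$. ∎
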